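\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mt}{\widetilde{M}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The Grothendieck property in spaces of Lipschitz functions]{The Grothendieck property in spaces of Lipschitz functions and embeddings of Lipschitz-free spaces into $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
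\subjclass[2020]{Primary 46B03; Secondary 46B20, 46B85, 30L05}
\keywords{Spaces of Lipschitz functions, Lipschitz-free spaces, Grothendieck spaces, de Leeuw's map, doubling metric spaces}

\begin{document}

\begin{abstract}
We prove that the space of Lipschitz functions on the plane is not a Grothendieck space. We characterise the doubling metric spaces $M$ for which $\Lip_0(M)$ is a Grothendieck space by a condition on almost geodesic chains in $M$. For infinite doubling $M$, the same condition decides whether the Lipschitz-free space over $M$ embeds into $L_1$, whether $\Lip_0(M)$ is isomorphic to $\ell_\infty$, and whether the finitely additive measures representing functionals on $\Lip_0(M)$ can be chosen linearly.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant. The evaluations $\delta_x$, $x\in M$, span a closed subspace $\F(M)$ of $\Lip_0(M)^*$. This is the \emph{Lipschitz-free space} over $M$, and it is a predual of $\Lip_0(M)$. Write $\Mt$ for the set of ordered pairs of distinct points of $M$. De Leeuw's map
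\[
\Phi\colon \Lip_0(M)\to\ell_\infty(\Mt),\qquad (\Phi f)(x,y)=\frac{f(x)-f(y)}{d(x,y)},
\]
is an isometric embedding. Hence $\Phi^*$ maps the space $ba(\Mt)$ of bounded finitely additive measures onto $\Lip_0(M)^*$.

Haller, Kaasik, and Ostrak \cite{HKO} determined which measures keep their norm under $\Phi^*$, and used this to characterise and separate diameter two properties of $\Lip_0(M)$. Here we ask how much of the structure of $ba(\Mt)$ passes to $\Lip_0(M)^*$. Recall that a Banach space is a \emph{Grothendieck space} if weak-star convergent sequences in its dual converge weakly. This property passes to quotients and fails for $c_0$. All $L_\infty$-spaces have it \cite{Gro}, and so does $H^\infty$ \cite{Bou}. We consider three questions.
\begin{enumerate}
\item When is $\Lip_0(M)$ a Grothendieck space?
\item When does $\F(M)$ embed isomorphically into $L_1$?
\item When can the measure representing a functional on $\Lip_0(M)$ be chosen by a bounded linear operator?
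\end{enumerate}

Bargetz, K\k{a}kol, and Sobota \cite{BKS} found classes of metric spaces for which $\Lip_0(M)$ has $\ell_1$ as a quotient and is therefore not Grothendieck. The case of the plane was left open there.

The second question has been answered for particular classes. The answer is positive for subsets of $\R$-trees \cite{God}, for snowflakes of compact doubling spaces (see \cite[Chapter~8]{Wea}), and for quasiconformal trees \cite{FG}; see also \cite{Gar}. It is negative for the plane and the planar grid \cite{Kis,NS}, and the embeddings cannot be uniform for diamond graphs \cite{BGS}. Recently, Kania and K\k{a}kol \cite{KK} gave a negative answer for the product of a closed set of positive measure in $\R$ with a Cantor space. We know of no earlier metric characterisation covering, say, all subsets of $\R^2$.

We answer all three questions for doubling spaces. The answer is given by the \emph{splitting property} (briefly, \emph{SP}) of Definition~\ref{def:SP}. Informally, $M$ has the SP if it contains a pair of points joined by two well-separated almost geodesic chains, most of whose steps are again joined by two such chains, and so on to any prescribed depth. Our first result holds for all metric spaces.

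\begin{theorem}\label{thm:A}
If $M$ has the SP, then $c_0$ is a quotient of $\Lip_0(M)$. In particular, $\Lip_0(\R^2)$ and $\Lip_0(\mathbb{Z}^2)$ are not Grothendieck spaces.
\end{theorem}

For doubling spaces the converse holds in a strong form.

\begin{theorem}\label{thm:B}
Let $M$ be an infinite doubling metric space. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ lacks the SP.
\item The range of $\Phi$ is complemented in $\ell_\infty(\Mt)$.
\item $\Phi^*\colon ba(\Mt)\to\Lip_0(M)^*$ has a bounded linear right inverse.
\item $\Lip_0(M)$ is isomorphic to $\ell_\infty$.
\item $\F(M)$ is isomorphic to a subspace of $L_1[0,1]$.
\item $\Lip_0(M)$ is a Grothendieck space.
\item $c_0$ is not a quotient of $\Lip_0(M)$.
\end{enumerate}
\end{theorem}

Some ideas in the proofs come from earlier work. Martingales built on branching families of geodesics were used by Ostrovskii \cite{Ost} to study the Radon--Nikod\'ym property. The change of metric in Lemma~\ref{lem:metric} is in the spirit of Enflo's renorming theorem \cite{Enf} and of the characterisation of snowflakes by Tyson and Wu \cite{TW}. We use Whitney partitions as in \cite{JLS,LN}.

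In section 2, we define the SP. In section 3, we obtain the quotient map onto $c_0$ from a minimal dynamical system. Section 4 collects tools for lifting Lipschitz maps, and section 5 uses them to prove Theorem~\ref{thm:B}. Section 6 contains examples on both sides of the dichotomy.

\textbf{Notations.}
Banach spaces are real, and $B(z,r)$ is a closed ball. A metric space is \emph{doubling} with constant $D$ if every subset of diameter at most $2r$ can be covered by $D$ sets of diameter at most $r$. Elements of $\Mt$ are called \emph{pairs}. For a pair $e=(x,y)$ and a map $H$ from $M$ to a Banach space, we set $e^-=x$, $e^+=y$, and
\[
|e|=d(x,y),\quad B(e)=B(x,|e|),\quad m_e=\frac{\delta_x-\delta_y}{|e|},\quad \Delta H(e)=H(x)-H(y).
\]
In distances such as $d(e,S)$ or $d(a,b)$, a pair is treated as a two-point set.

A \emph{chain} from $x$ to $y$, or a chain \emph{for} $(x,y)$, is a sequence $\gamma=(x_0,\dots,x_N)$ of distinct points with $x_0=x$ and $x_N=y$. Its \emph{steps} are the pairs $(x_{j-1},x_j)$. For a chain or a finite set of pairs, $\ell(\cdot)$ is the sum of $|a|$ over its steps or elements $a$. If concatenating chains produces repeated points, we delete the loops; this only removes steps.

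\section{The splitting property}

\begin{definition}\label{def:SP}
Let $\tau\in(0,1/2)$. A \emph{$\tau$-splitting} of a pair $e$ consists of chains $\gamma_0,\gamma_1$ for $e$ and sets $A_0,A_1$ of their steps, called \emph{marked}, such that
\[
\ell(\gamma_i)\le(1+\tau)|e|\quad\text{and}\quad \ell(A_i)\ge(1-\tau)|e|\qquad\text{for $i=0,1$},
\]
and
\begin{equation}\label{eq:sep}
|a_0|+|a_1|\le\tau\, d(a_0,a_1)\qquad\text{for all $a_0\in A_0$ and $a_1\in A_1$.}
\end{equation}
Set $P_0(\tau)=\Mt$. Let $P_{n+1}(\tau)$ be the set of pairs that have a $\tau$-splitting whose marked steps all belong to $P_n(\tau)$. We say that $M$ has the \emph{splitting property} (\emph{SP}) if $P_n(\tau)\neq\varnothing$ for all $n$ and $\tau$.
\end{definition}

The sets $P_n(\tau)$ shrink when $n$ increases or $\tau$ decreases. By \eqref{eq:sep},
\begin{equation}\label{eq:balls}
d\big(B(a_0),B(a_1)\big)\ge(\tau^{-1}-1)(|a_0|+|a_1|)>0.
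\end{equation}
Travelling through $e^-$ or through $e^+$, we see that $d(a_0,a_1)\le(1+\tau)|e|$. Also, the unmarked steps of $\gamma_i$ have total length at most $2\tau|e|$. Therefore,
\begin{equation}\label{eq:small}
|a|\le2\tau|e|\qquad\text{for every step $a$ of $\gamma_0$ or $\gamma_1$.}
\end{equation}

The next lemma gives each marked step a region of its own. For $\sigma\in(0,1)$ and a pair $e$, consider the following open subset of $B(e)$:
\[
R(e)=\big\{z\in M\colon d(z,e^-)<(1-\sigma)|e|\text{ and }d(z,e^+)<(1-\sigma)|e|\big\}.
\]
It contains neither $e^-$ nor $e^+$.

\begin{lemma}\label{lem:regular}
Let $0<\sigma\le1/100$ and consider a $\sigma^2$-splitting of $e$. After removing some steps from $A_0$ and $A_1$, we have, for $i=0,1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell(A_i)\ge(1-9\sigma)|e|$.
\item $B(a)\subset R(e)$ for every $a\in A_i$.
\item If $a,b\in A_i$ are distinct, then $R(a)$ is disjoint from $R(b)\cup\{b^-,b^+\}$.
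\item There is $A'\subset A_1$ with $\ell(A')\ge|e|/6$ such that the balls $B(a)$, $a\in A'$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma_i=(x_0,\dots,x_N)$ and $a_j=(x_{j-1},x_j)$. Let $u=d(e^-,\cdot)$ and $u_j=\max_{l\le j}u(x_l)$. The numbers $u_j-u_{j-1}$ lie in $[0,|a_j|]$, and their sum is at least $|e|$. Hence the steps that violate
\begin{equation}\label{eq:good}
u_j-u_{j-1}\ge(1-\sigma)|a_j|
\end{equation}
have total length at most $\sigma|e|$. If \eqref{eq:good} holds, then $u_j=u(x_j)$, and every $z\in R(a_j)$ satisfies
\[
u_{j-1}\le u(x_j)-(1-\sigma)|a_j|<u(z)<u(x_{j-1})+(1-\sigma)|a_j|\le u_j.
\]
Thus $u$ maps $R(a_j)$ into the interval $J(a_j)=(u_{j-1},u_j)$. These intervals are pairwise disjoint, and $R(a_j)$ contains none of $x_0,\dots,x_j$. We remove the steps that violate \eqref{eq:good} or its analogue for the reversed chain. This gives (c).

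For a step $a$, let $t$ be the length of the part of $\gamma_i$ before $a^-$. We remove the steps with $t\notin[2\sigma|e|,(1-2\sigma)|e|]$. By \eqref{eq:small}, their total length is at most $6\sigma|e|$, so (a) holds. If $a$ is a remaining step and $z\in B(a)$, then $d(z,e^-)\le t+2\sigma^2|e|$ and $d(z,e^+)\le\ell(\gamma_i)-t+2\sigma^2|e|$. Both numbers are less than $(1-\sigma)|e|$, which gives (b).

To obtain $A'$, go through $A_1$ in order of decreasing length and keep a step if its ball misses the balls of the steps kept so far. For each $b\in A_1$, there is $a\in A'$ with $|b|\le|a|$ and $d(a^-,b^-)\le2|a|$. Then $J(b)\subset[u(a^-)-2|a|,u(a^-)+3|a|]$. Hence $(1-\sigma)\ell(A_1)\le5\ell(A')$, and (d) follows.
\end{proof}

\begin{lemma}\label{lem:roots}
Assume that $M$ has the SP and let $\tau_n\in(0,1/2)$, $n\in\N$. Then there are $e_n\in P_n(\tau_n)$ such that the balls $B(e_n)$ are pairwise disjoint.
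\end{lemma}

\begin{proof}
Call $U\subset M$ \emph{rich} if, for all $n$ and $\tau$, there is $e\in P_n(\tau)$ with $B(e)\subset U$. Since $M$ is rich, it suffices to show that, for a rich $U$ and given $n$ and $\tau\le10^{-4}$, such an $e$ can be chosen with $U\setminus B(e)$ rich.

Apply Lemma~\ref{lem:regular} to a pair in $P_{n+1}(\tau)$ whose ball lies in $U$. We get $a_0,a_1\in P_n(\tau)$ satisfying \eqref{eq:balls}, with balls contained in $U$. Let $g>0$ be the distance between these balls. Suppose that neither $U\setminus B(a_0)$ nor $U\setminus B(a_1)$ is rich. Then there are $N$ and $\tau'$ such that, whenever $b\in P_N(\tau')$ and $B(b)\subset U$, the ball $B(b)$ meets both $B(a_0)$ and $B(a_1)$. In particular, $2|b|\ge g$. For arbitrarily small $\tau''$, we can find, as before, two such pairs $b_0,b_1$ satisfying \eqref{eq:balls} with $\tau''$. Both of their balls meet $B(a_0)$, so $(1/\tau''-1)g\le2|a_0|$. This is false for small $\tau''$.
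\end{proof}

\section{Weak-star null sequences in the dual of the space of Lipschitz functions}

In this section we prove the first assertion of Theorem~\ref{thm:A}. The second then follows from Example~\ref{ex:grid}.

\begin{proposition}\label{prop:null}
If $M$ has the SP, then $\Lip_0(M)^*$ contains a weak-star null sequence $(F_k)$ equivalent to the unit vector basis of $\ell_1$. Consequently, $f\mapsto(F_k(f))_k$ maps $\Lip_0(M)$ onto $c_0$.
\end{proposition}

\begin{proof}
The last assertion holds because the adjoint of the map is an isomorphic embedding. We construct $(F_k)$ in four steps.

\emph{Step 1: the trees.} Let $\sigma_n=1/(100n^2)$. Choose $e_n\in P_n(\sigma_n^2)$ as in Lemma~\ref{lem:roots}. We grow a tree from each $e_n$, declaring $e_n$ to be its node of level $n$. A node $e$ of level $k\ge1$ lies in $P_k(\sigma_n^2)$, so it has a splitting with marked steps in $P_{k-1}(\sigma_n^2)$. Let $A_0(e)$, $A_1(e)$, and $A'(e)$ be the sets that Lemma~\ref{lem:regular} produces from this splitting, with $\sigma=\sigma_n$. The children of $e$ are the elements of $A_0(e)\cup A_1(e)$, and they have level $k-1$. Note that levels are counted from the leaves.

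Let $Y$ be the disjoint union of the sets $\{0,1\}^n$, $n\in\N$. For $y\in\{0,1\}^n$, define
\[
\E_n(y)=\{e_n\},\qquad \E_{k-1}(y)=\bigcup_{e\in\E_k(y)}A_{y_k}(e).
\]
The set $\E_k(y)$ does not depend on $y_1,\dots,y_k$. Moreover,
\begin{equation}\label{eq:mass}
(1-9\sigma_n)^n\le\ell(\E_k(y))/|e_n|\le(1+\sigma_n^2)^n,
\end{equation}
and both bounds tend to $1$ as $n\to\infty$. For $f\in\Lip_0(M)$ and $1\le k\le n$, set
\begin{align*}
E_k(f,y)&=\frac1{|e_n|}\sum_{e\in\E_k(y)}|e|\,f(m_e)^2,\\
V_k(f,y)&=\frac1{|e_n|}\sum_{e\in\E_k(y)}\ \sum_{a\in A_{y_k}(e)}|a|\,f(m_a-m_e)^2,\\
\nu_k(y)&=\frac1{|e_n|}\sum_{e\in\E_k(y)}\ \sum_{a\in A'(e)}|a|\,(m_a-m_e)\in\F(M).
\end{align*}
We define $E_0$ by the same formula and let all three quantities be zero for $k>n$.

Assume that $\|f\|\le1$ and let $A=A_i(e)$. We have $\big|\ell(A)-|e|\big|\le9\sigma_n|e|$. The steps of the corresponding chain outside $A$ have total length at most $10\sigma_n|e|$, so $\sum_{a\in A}|a|f(m_a)$ differs from $|e|f(m_e)$ by at most $10\sigma_n|e|$. Expanding the squares gives, for $1\le k\le n$,
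\begin{equation}\label{eq:pyth}
\big|V_k(f,y)-E_{k-1}(f,y)+E_k(f,y)\big|\le29\sigma_n\,\ell(\E_k(y))/|e_n|.
\end{equation}

\emph{Step 2: a minimal set.} Let $T_j\colon Y\to Y$ change the $j$th coordinate of the sequences of length at least $j$ and fix all other sequences. It extends to a homeomorphism of the compact space $\beta Y\setminus Y$ of free ultrafilters on $Y$. By Zorn's lemma, there is a minimal nonempty closed set $\Omega\subset\beta Y\setminus Y$ invariant under all $T_j$.

Fix $f$. The bounded functions $E_k(f,\cdot)$ and $V_k(f,\cdot)$ extend continuously to $\beta Y$. Along every free ultrafilter $n\to\infty$, so \eqref{eq:pyth} yields
\[
E_{k-1}(f,\cdot)-E_k(f,\cdot)=V_k(f,\cdot)\ge0\qquad\text{on $\Omega$.}
\]
Thus $E_k(f,\cdot)$ decreases on $\Omega$ to an upper semicontinuous function $E_\infty$. Since $E_k(f,\cdot)$ is invariant under $T_j$ for $j\le k$, the function $E_\infty$ is invariant under every $T_j$. The sets $\{E_\infty\ge t\}$ are therefore closed and invariant, and minimality forces $E_\infty$ to be constant. By Dini's theorem, the convergence is uniform. Consequently,
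\begin{equation}\label{eq:dini}
\sup_{p\in\Omega}V_k(f,p)\to0\qquad\text{as $k\to\infty$, for every $f\in\Lip_0(M)$.}
\end{equation}

\emph{Step 3: the functionals.} By invariance, for each $m$, some ultrafilter in $\Omega$ contains the set $Y_m=\{y\in Y\colon y_1=\dots=y_m=0\}$. By compactness, some $p\in\Omega$ contains every $Y_m$. Define
\[
F_k(f)=\lim_{y\to p}f(\nu_k(y)).
\]
Then $\|F_k\|\le2$ by \eqref{eq:mass}. Since $A'(e)\subset A_1(e)$ and $\E_k(T_ky)=\E_k(y)$, the Cauchy--Schwarz inequality and \eqref{eq:mass} give $F_k(f)^2\le V_k(f,T_kp)$. As $T_kp\in\Omega$, it follows from \eqref{eq:dini} that $(F_k)$ is weak-star null.

\emph{Step 4: the lower estimate.} Fix $m\in\N$ and signs $\varepsilon_1,\dots,\varepsilon_m$. For a pair $a$, let $b_a=(|a|-d(a^-,\cdot))^+$. This function is $1$-Lipschitz, vanishes off $B(a)$, and satisfies $\Delta b_a(a)=|a|$. Put $g_e=0$ for nodes of level $0$. For a node $e$ of level $k\ge1$, put
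\[
g_e=\begin{cases}
\displaystyle\varepsilon_k\sum_{a\in A'(e)}b_a+\sum_{a\in A_0(e)}g_a,&\text{if $k\le m$};\\[12pt]
\displaystyle\sum_{a\in A_0(e)\cup A_1(e)}g_a,&\text{if $k>m$}.
\end{cases}
\]
By induction, Lemma~\ref{lem:regular} and \eqref{eq:balls} show that $g_e$ vanishes off $R(e)$ and that at most one of its summands is nonzero at any point. Thus $g=\sum_ng_{e_n}$ is a sum of functions $\pm b_a$, at most one of which is nonzero at any point. So $g$ is $2$-Lipschitz. Let $f=g-g(0)$.

Let $y\in Y_m\cap\{0,1\}^n$. We claim that $g=g_e$ on $R(e)\cup\{e^-,e^+\}$ for all $k\le n$ and $e\in\E_k(y)$. For $e=e_n$, this holds because the balls of the roots are disjoint. If it holds for $e\in\E_k(y)$ and $a\in A_{y_k}(e)$, then $R(a)\cup\{a^-,a^+\}\subset R(e)$. On this set all summands of $g_e$ other than $g_a$ vanish, by Lemma~\ref{lem:regular}(c) and \eqref{eq:balls}; here we use that $y_k=0$ for $k\le m$. This proves the claim.

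For $1\le k\le m$ and $e\in\E_k(y)$, we conclude that $f(m_e)=0$ and that $f(m_a)=\varepsilon_k$ for all $a\in A'(e)$. Lemma~\ref{lem:regular}(d) and \eqref{eq:mass} now give $\varepsilon_kF_k(f)\ge1/6$. Therefore, for all real $t_1,\dots,t_m$,
\[
\Big\|\sum_{k=1}^mt_kF_k\Big\|\ge\frac1{12}\sum_{k=1}^m|t_k|.\qedhere
\]
\end{proof}

\section{Lifting Lipschitz maps on doubling spaces}

In this section, and in the next one up to the proof of Theorem~\ref{thm:B}, we fix $D\ge1$, $\tau\in(0,1/4)$, and $n\in\N$. The space $M$ is \emph{finite} and doubling with constant $D$. The letter $C$ denotes constants that depend only on $D$, $\tau$, and $n$, and may change from line to line. We set $\theta=\tau/100$.

Let $Z=\ell_1(\Mt)$ and $W=\F(M)$. Let $q\colon Z\to W$ send the unit vector indexed by $e$ to $m_e$. We only use that $\|q\|\le1$ and that every $w\in W$ has a preimage of norm $\|w\|$. In particular, $q$ stays fixed when we pass to a subset of $M$ or change the metric.

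\begin{definition}
For $S\subset M$, let $\lambda(S)$ be the least $\lambda\ge1$ with the following property: every map $h\colon S_0\to W$, where $S_0\subset S$, has a \emph{lift} $H\colon S_0\to Z$, meaning that $qH=h$, with $\Lip(H)\le\lambda\Lip(h)$.

A pair $e$ is \emph{remote} from a nonempty set $S$ if $|e|\le\theta\,d(e,S)$.
\end{definition}

The number $\lambda(S)$ is finite and increases with $S$. If $S$ embeds into $\R$ with distortion $L$, then $\lambda(S)\le L$: order the points and lift the consecutive increments of $h$ without changing their norms. A pair that is remote from $S$ is remote from every nonempty subset of $S$.

Given $\varnothing\ne A\subset M$, put $r(x)=\theta\,d(x,A)/100$. Go through $M\setminus A$ in order of decreasing $r$, and keep a point $z$ if it lies in none of the balls $B(z',r(z'))$ around the points kept so far. This gives a \emph{Whitney family} for $A$, consisting of points $z_i$ and radii $r_i=r(z_i)$. It has the following properties.
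\begin{enumerate}[label=(W\arabic*)]
\item The balls $B(z_i,r_i)$ cover $M\setminus A$.
\item On $B(z_i,10r_i)$ we have $0.9\,r_i\le r(\cdot)\le1.1\,r_i$, and every pair in this ball is remote from $A$.
\item For $z\notin A$, the ball $B(z,d(z,A)/2)$ meets at most $C$ of the balls $B(z_i,10r_i)$.
\end{enumerate}
Property (W3) follows from doubling, since the radii in question are comparable to $r(z)$ and $d(z_i,z_j)>\max\{r_i,r_j\}$ for $i\ne j$.

A \emph{cut-off} for $B(z,r)$ is a function $\psi\colon M\to[0,1]$ that equals $1$ on $B(z,r)$ and $0$ off $B(z,3r)$. There is always a $(1/r)$-Lipschitz one. Given cut-offs $\psi_i$ for the balls $B(z_i,r_i)$, we put $\chi_i=\psi_i/\sum_j\psi_j$ on $M\setminus A$.

Let $e=(x,y)$ be a pair. If $|e|\le r(x)$, then $x,y\notin A$, and every index with $\psi_i(x)+\psi_i(y)>0$ satisfies $x\in B(z_i,5r_i)$. By (W3), we then have
\begin{equation}\label{eq:pou}
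\sum_i|\Delta\chi_i(e)|\le2\sum_i|\Delta\psi_i(e)|\le C\max_i|\Delta\psi_i(e)|.
\end{equation}
If $|e|>r(x)$, then
\begin{equation}\label{eq:long}
d(x,A)+d(y,A)\le C|e|.
\end{equation}

These estimates give the well-known linear extension operator (cf.~\cite{JLS,LN}). Take $(1/r_i)$-Lipschitz cut-offs and let $a_i\in A$ be nearest to $z_i$. For a map $h$ from $A$ to a Banach space, let $E_Ah=h$ on $A$ and $E_Ah=\sum_i\chi_ih(a_i)$ off $A$. If $a\in A$ is nearest to $x$ and $x\in B(z_i,5r_i)$, then $d(a_i,a)\le C\,d(x,A)$. So \eqref{eq:pou} and \eqref{eq:long} yield $\Lip(E_Ah)\le C\Lip(h)$. Note that $E_A$ commutes with $q$.

The following lemma improves a lift that is exact on $A$ to one that is exact on a larger set $S$.

\begin{lemma}\label{lem:patch}
Let $\varnothing\ne A\subset S\subset M$ and $\alpha,\mu\ge1$. Take a Whitney family for $A$ with cut-offs $\psi_i$. Assume that, for every $i$,
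\[
z_i\in S,\qquad d(\cdot,S)\le r_i\ \text{ on $B(z_i,3r_i)$},\qquad\lambda\big(S\cap B(z_i,4r_i)\big)\le\mu.
\]
Let $h\colon M\to W$ be $1$-Lipschitz and let $H\colon M\to Z$ satisfy
\begin{equation}\label{eq:inv}
\begin{aligned}
\|h(x)-qH(x)\|&\le\alpha\,d(x,A)&&\text{for all $x\in M$},\\
\|\Delta H(e)\|&\le\alpha|e|&&\text{for all $e$ remote from $A$}.
\end{aligned}
\end{equation}
Then there is $H'\colon M\to Z$ such that, for all $x\in M$ and all pairs $e$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|H'(x)-H(x)\|\le C(\alpha+\mu)\,d(x,A)$.
\item $\|h(x)-qH'(x)\|\le C\mu\,d(x,S)$.
\item If $|e|\le r(e^-)$, then
$\|\Delta H'(e)\|\le C\mu|e|+C(\alpha+\mu)\,r(e^-)\max_i|\Delta\psi_i(e)|$.
\item If $K\ge1$ and every $\psi_i$ is $(K/r_i)$-Lipschitz, then
\[
\|\Delta H'(e)\|\le\|\Delta H(e)\|+CK(\alpha+\mu)|e|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $h$ on $S\cap B(z_i,4r_i)$ and extend the lift to a $C\mu$-Lipschitz map $G_i\colon M\to Z$. After adding a constant from $\ker q$, we may assume that
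\[
\|G_i(z_i)-H(z_i)\|=\|h(z_i)-qH(z_i)\|\le\alpha\,d(z_i,A).
\]
By (W2) and \eqref{eq:inv},
\begin{equation}\label{eq:GH}
\|G_i(x)-H(x)\|\le C(\alpha+\mu)\,r(x)\qquad\text{for $x\in B(z_i,5r_i)$.}
\end{equation}
Let $H'=H$ on $A$ and $H'=\sum_i\chi_iG_i$ off $A$. Then (a) follows from \eqref{eq:GH}. If $\chi_i(x)>0$, then a point of $S$ nearest to $x$ lies in $B(z_i,4r_i)$, so the $C\mu$-Lipschitz map $h-qG_i$ vanishes at that point. This gives (b). For $e=(x,y)$ with $|e|\le r(x)$, we have
\[
\Delta H'(e)=\sum_i\chi_i(y)\,\Delta G_i(e)+\sum_i\Delta\chi_i(e)\big(G_i(x)-H(x)\big),
\]
so (c) follows from \eqref{eq:pou} and \eqref{eq:GH}. Finally, (d) follows from (c) and (W2) if $|e|\le r(x)$, and from (a) and \eqref{eq:long} otherwise.
\end{proof}

\begin{lemma}\label{lem:union}
Let $\varnothing\ne A\subset S\subset M$ and $\mu\ge1$. If $\lambda\big(S\cap B(z,d(z,A)/2)\big)\le\mu$ for all $z\in S\setminus A$, then $\lambda(S)\le C(\lambda(A)+\mu)$. In particular,
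\[
\lambda(A\cup B)\le C\big(\lambda(A)+\lambda(B)\big)\qquad\text{for all $A,B\subset M$.}
\]
\end{lemma}

\begin{proof}
We work in the space $S$. By extension, it suffices to lift a $1$-Lipschitz map $h\colon S\to W$. Lift $h|_A$ and extend the lift to a $C\lambda(A)$-Lipschitz map $H\colon S\to Z$. Then \eqref{eq:inv} holds with $\alpha=C\lambda(A)$. Apply Lemma~\ref{lem:patch} with $S$ as the whole space and with $(1/r_i)$-Lipschitz cut-offs. The map $H'$ is a lift of $h$ by (b), and it is $C(\lambda(A)+\mu)$-Lipschitz by (d). For the last assertion, note that $B(z,d(z,A)/2)$ misses $A$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $T$ be a random subset of $S\subset M$. Assume that always $\lambda(T)\le6$, and that each point of $S$ lies in $T$ with probability at least $\tau/16$. Then $\lambda(S)\le C$.
\end{lemma}

\begin{proof}
Let $C_1$ be the constant of the extension operators. Choose $N$ so that $2(1+C_1)(1-\tau/16)^N\le1/2$. Let $h\colon S_0\to W$ be $1$-Lipschitz, where $\varnothing\ne S_0\subset S$. Let $U$ consist of one fixed point of $S_0$ and of the points of $S_0$ covered by $N$ independent copies of $T$. By Lemma~\ref{lem:union}, $h|_U$ has a $C$-Lipschitz lift. Let $H_U$ be its extension by $E_U$. The map $h-qH_U=h-E_U(h|_U)$ is $(1+C_1)$-Lipschitz on $S_0$ and vanishes on $U$. Any two points of $S_0$ both lie in $U$ with probability at least $1-2(1-\tau/16)^N$. Hence the expectation $H$ of $H_U$ satisfies $\Lip(H)\le C$ and $\Lip(h-qH)\le1/2$. Lifting $h-qH$ as well, we get $\lambda(S)\le C+\lambda(S)/2$.
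\end{proof}

\section{Characterisation of the Grothendieck property for doubling spaces}

We keep the conventions of section 4 and assume in addition that $P_n(2\tau)=\varnothing$. Our aim is to show that $\lambda(M)\le C$. We first change the metric so that almost shortest chains cannot form a splitting. This will give sets with bounded $\lambda$ that come close to a fixed part of every short chain. From these sets we build cut-offs that are almost flat on remote pairs, and then we iterate Lemma~\ref{lem:patch}.

Put
\[
\beta=\tau/6,\qquad\varepsilon_j=(\tau/2)^j\beta/2\quad(0\le j\le n),\qquad\kappa=\varepsilon_n/2.
\]
For a function $c$ on $\Mt$, we write $c(\gamma)$ for the sum of $c$ over the steps of a chain $\gamma$.

\begin{lemma}\label{lem:metric}
There is a symmetric function $c$ on $\Mt$ such that, for every pair $e$, we have $(1-\beta)|e|<c(e)\le|e|$, and
\[
c(e)\le\max\{c(\gamma_0),c(\gamma_1)\}-2\kappa|e|
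\]
whenever $\gamma_0,\gamma_1$ are the chains of a $\tau$-splitting of $e$.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the steps in a splitting of $e$ are shorter than $e$. So we can define $c(e)$ by recursion on $|e|$, as the minimum of $|e|$ and of the numbers $\max\{c(\gamma_0),c(\gamma_1)\}-2\kappa|e|$ over all $\tau$-splittings of $e$. Only the lower bound needs proof. Suppose that it fails, and let $e^*$ be a shortest pair with $c(e^*)\le(1-\beta)|e^*|$. We claim that, for $0\le j\le n$,
\[
|e|\le|e^*|\quad\text{and}\quad c(e)\le(1-\beta+\varepsilon_j)|e|\qquad\text{imply}\qquad e\in P_j(2\tau).
\]
This is trivial for $j=0$. Let $j\ge1$. Since $c(e)<|e|$, the pair $e$ has a $\tau$-splitting with
\[
c(\gamma_i)\le(1-\beta+\varepsilon_j+2\kappa)|e|\le(1-\beta+\tau\varepsilon_{j-1})|e|,\qquad i=0,1.
\]
Every step $a$ of $\gamma_i$ satisfies $c(a)>(1-\beta)|a|$, and $\ell(\gamma_i)\ge|e|$. Hence the steps of $\gamma_i$ with $c(a)>(1-\beta+\varepsilon_{j-1})|a|$ have total length at most $\tau|e|$. Unmarking them leaves a $2\tau$-splitting whose marked steps lie in $P_{j-1}(2\tau)$, by the inductive hypothesis. This proves the claim. It follows that $e^*\in P_n(2\tau)$, a contradiction.
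\end{proof}

Let $d'(x,y)$ be the minimum of $c(\gamma)$ over the chains $\gamma$ from $x$ to $y$. This is a metric with $d/2\le d'\le d$.

\begin{proposition}\label{prop:catch}
In the metric space $(M,d')$, every pair $e$ admits a nonempty set $S_e$ with $\lambda(S_e)\le C$ and with the following property. If $\gamma$ is a chain for $e$ and $\ell(\gamma)\le(1+\kappa)|e|$, then the steps of $\gamma$ that are not remote from $S_e$ have total length at least $\kappa|e|$.
\end{proposition}

\begin{proof}
In the proof, $|\cdot|$, $\ell$, and $\lambda$ refer to $d$. Passing to $d'$ changes $\lambda$ by a bounded factor. Let $\Gamma$ be the finite set of chains $\gamma$ for $e$ with $c(\gamma)<d'(e)+2\kappa|e|$. These chains satisfy
\[
\ell(\gamma)\le\frac{1+\beta}{1-\beta}|e|\le(1+\tau/2)|e|.
\]
Since $c(e)\ge d'(e)$, Lemma~\ref{lem:metric} shows that no two members of $\Gamma$ are the chains of a $\tau$-splitting of $e$.

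\emph{Step 1: a bi-Lipschitz piece of each chain.} For $\gamma=(x_0,\dots,x_N)\in\Gamma$, let $t_j$ be the length of $\gamma$ up to $x_j$. Let $u=d(e^-,\cdot)$ and $v_j=u(x_j)-t_j/2$. Define
\[
L(\gamma)=\{x_j\colon v_j\ge v_i\text{ for all }i<j\}.
\]
For $x_i,x_j\in L(\gamma)$, we have $|u(x_i)-u(x_j)|\ge|t_i-t_j|/2\ge d(x_i,x_j)/2$. Let $G(\gamma)$ be the set of steps $a$ with $a^+\in L(\gamma)$. The running maximum of $v_j$ grows only at these steps, and by at most $|a|/2$ at the step $a$. Hence
\[
\ell(G(\gamma))\ge2v_N=2|e|-\ell(\gamma)\ge(1-\tau/2)|e|.
\]

\emph{Step 2: a random chain that is close to all others.} Let $k=1+2/\tau$. For $\gamma,\gamma'\in\Gamma$, let $I(\gamma,\gamma')$ be the total length of the steps $a$ of $\gamma$ with $d(a,L(\gamma'))\le k|a|$. We claim that
\begin{equation}\label{eq:collision}
I(\gamma_0,\gamma_1)+I(\gamma_1,\gamma_0)\ge\tau|e|/2\qquad\text{for all $\gamma_0,\gamma_1\in\Gamma$.}
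\end{equation}
Indeed, let $A_i$ consist of the steps $a\in G(\gamma_i)$ with $d(a,L(\gamma_{1-i}))>k|a|$. For $a_0\in A_0$ and $a_1\in A_1$, the distance $d(a_0,a_1)$ exceeds both $k|a_0|-|a_1|$ and $k|a_1|-|a_0|$. Averaging gives \eqref{eq:sep}. As we do not have a $\tau$-splitting, $\ell(A_i)<(1-\tau)|e|$ for some $i$. Together with Step 1, this gives \eqref{eq:collision}.

The game with the antisymmetric matrix $I(\gamma,\gamma')-I(\gamma',\gamma)$ has value zero. By the minimax theorem and \eqref{eq:collision}, there is a random chain $\gamma'\in\Gamma$ such that
\begin{equation}\label{eq:minimax}
\mathbb{E}\,I(\gamma,\gamma')\ge\tau|e|/4\qquad\text{for every $\gamma\in\Gamma$.}
\end{equation}

\emph{Step 3: the set $S_e$.} Write $L=L(\gamma')$ and define
\[
\rho(x)=\min\big\{t\ge0\colon\mathbb{P}(d(x,L)\le t)\ge\tau/16\big\}.
\]
Go through $M$ in order of increasing $\rho$, and keep a point $x$ if no point kept so far lies within $4\rho(x)$ of it. Let $S_e$ be the set of points kept. Then $d(x,S_e)\le4\rho(x)$ for all $x\in M$, and $d(s,s')>4\max\{\rho(s),\rho(s')\}$ for distinct $s,s'\in S_e$.

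Let $T=\{s\in S_e\colon d(s,L)\le\rho(s)\}$. Moving each point of $T$ to a nearest point of $L$ multiplies distances by factors between $1/2$ and $3/2$. By Step 1, $T$ embeds into $\R$ with distortion at most $6$. Lemma~\ref{lem:random} therefore gives $\lambda(S_e)\le C$.

Let $\gamma\in\Gamma$. If a step $a$ of $\gamma$ satisfies $\rho(a^-)>(k+1)|a|$, then the event $d(a,L)\le k|a|$ has probability less than $\tau/16$. Such steps contribute at most $\tau|e|/8$ to the expectation in \eqref{eq:minimax}. Hence the steps $a$ of $\gamma$ with
\begin{equation}\label{eq:close}
d(a^-,S_e)\le4(k+1)|a|
\end{equation}
have total length at least $\tau|e|/8$.

\emph{Step 4: passing to $d'$.} Let $\gamma$ be a chain for $e$ of $d'$-length at most $(1+\kappa)d'(e)$. Replace each step $b$ by a chain $\gamma_b$ with $c(\gamma_b)=d'(b)$, and note that $\ell(\gamma_b)\le2|b|$. After deleting loops, we obtain a member of $\Gamma$. If a step of $\gamma_b$ satisfies \eqref{eq:close}, then
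\[
d'(b,S_e)\le(8k+10)|b|\le(16k+20)\,d'(b)<d'(b)/\theta,
\]
so $b$ is not remote from $S_e$ in the metric $d'$. By Step 3, such steps $b$ have total $d$-length at least $\tau|e|/16$. Their total $d'$-length is thus at least $\tau d'(e)/32\ge\kappa d'(e)$.
\end{proof}

From now on, we replace $d$ by $d'$. This changes $\lambda(M)$ by a bounded factor, and the new doubling constant depends only on $D$. For a nonempty set $S$ and $0<t\le1\le K$, define the \emph{cost} of a pair by
\[
w_S^{t,K}(e)=\begin{cases}t|e|,&\text{if $e$ is remote from $S$};\\K|e|,&\text{otherwise}.\end{cases}
\]
The cost increases with $S$, $t$, and $K$. With $t_0=1/(1+\kappa)$ and $K_0=1/\kappa$, Proposition~\ref{prop:catch} yields
\begin{equation}\label{eq:cost}
w_{S_e}^{t_0,K_0}(\gamma)\ge|e|\qquad\text{for every chain $\gamma$ for $e$.}
\end{equation}
The next lemma allows us to iterate this small discount on remote steps while $K$ stays bounded. Fix $\varepsilon\in(0,1/2)$, depending only on $\kappa$, such that $s=t_0/(1-\varepsilon)<1$.

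\begin{lemma}\label{lem:iterate}
For every nonempty $S\subset M$, there is $S'\supset S$ with $\lambda(S')\le C\lambda(S)$ and with the following property. If $0<t\le1$, $K\ge2K_0$, and $\gamma$ is a chain that ends in $S$, then some chain $\gamma'$ with the same endpoints satisfies
\[
w_S^{t,K}(\gamma')\le w_{S'}^{st,K+t}(\gamma).
\]
\end{lemma}

\begin{proof}
Take a Whitney family for $S$, and let $\delta=\varepsilon/(6+6K_0)$. For each $i$, choose a $\delta r_i$-dense subset $N_i$ of $B(z_i,3r_i)$ with at most $C$ points. Let $U_i$ be the union of $N_i$ and of the sets $S_e$ over all pairs $e$ in $N_i$. Put $S_i=U_i\cap B(z_i,4r_i)$ and $S'=S\cup\bigcup_iS_i$. Lemma~\ref{lem:union} gives $\lambda(S_i)\le C$, and then, with (W3), $\lambda(S')\le C\lambda(S)$.

On $B(z_i,3r_i)$, the distances to $S_i$ and to $U_i$ agree. Let $\omega$ be a chain in this ball from $x$ to $y$. Joining its endpoints to the nearest points of $N_i$ and using \eqref{eq:cost}, we get
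\begin{equation}\label{eq:window}
w_{S'}^{t_0,K_0}(\omega)\ge d(x,y)-(2+2K_0)\delta r_i=d(x,y)-\varepsilon r_i/3.
\end{equation}

We cut $\gamma$ into consecutive pieces. If a piece $\omega$ starts at $x$, it ends at the first later point $y$ with $d(x,y)>r(x)/2$. Such a point exists because $\gamma$ ends in $S$. It suffices to replace each piece $\omega$ by a subchain with the same endpoints whose cost $w_S^{t,K}$ is at most $w_{S'}^{st,K+t}(\omega)$.

If $x\in S$, then $\omega$ is a single step that is not remote from $S'$, and we keep it. Otherwise, choose $i$ with $x\in B(z_i,r_i)$.

Assume first that $d(x,y)\le r(x)$. By (W2), the piece $\omega$ lies in $B(z_i,3r_i)$, the pair $(x,y)$ is remote from $S$, and $d(x,y)\ge r_i/3$. We replace $\omega$ by the single step $(x,y)$. By \eqref{eq:window}, its cost is
\[
t\,d(x,y)\le\frac{t}{1-\varepsilon}\,w_{S'}^{t_0,K_0}(\omega)\le w_{S'}^{st,K+t}(\omega).
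\]

Now assume that $d(x,y)>r(x)$, and let $b=(x',y)$ be the last step of $\omega$. Then $|b|>r(x)/2\ge d(x,x')$. Since $d(x',S')\le r_i<3|b|$, the step $b$ is not remote from $S'$. We replace $\omega$ by $(x,x',y)$, omitting the first step if $x'=x$. The first step is remote from $S$, so the new cost is at most $(t+K)|b|\le w_{S'}^{st,K+t}(\omega)$.
\end{proof}

Set $K=2K_0+1/(1-s)$. In the next two results, $C_\eta$ denotes constants that depend on $\eta$ as well as on $D$, $\tau$, and $n$.

\begin{lemma}\label{lem:cutoff}
Let $\eta\in(0,1)$. For every ball $B(z,r)$ with $r>0$, there exist a set $S\subset B(z,10r)$ and a $(K/r)$-Lipschitz cut-off $\psi$ for $B(z,r)$ such that $z\in S$, $d(\cdot,S)\le r$ on $B(z,10r)$, $\lambda(S)\le C_\eta$, and
\[
|\Delta\psi(e)|\le\eta|e|/r\qquad\text{for every pair $e$ remote from $S$.}
\]
\end{lemma}

\begin{proof}
Let $N$ be an $r/(2K+2)$-dense subset of $B(z,10r)$ that contains $z$ and has at most $C$ points. Choose the least $j$ with $s^j\le\eta$. Apply Lemma~\ref{lem:iterate} $j$ times, starting from $N$. We get $U\supset N$ with $\lambda(U)\le C_\eta$. Let $d_w(x,y)$ be the least cost $w_U^{\eta,K}$ of a chain from $x$ to $y$. Since $K\ge2K_0+\sum_{l<j}s^l$, every chain $\gamma$ with endpoints in $N$ admits a chain $\gamma'$ with the same endpoints such that
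\[
w_U^{\eta,K}(\gamma)\ge w_N^{1,2K_0}(\gamma')\ge\ell(\gamma').
\]
Thus $d_w\ge d$ on $N\times N$. Define
\[
f(x)=\min_{a\in N}\big(d(z,a)+d_w(a,x)\big).
\]
Then $f=d(z,\cdot)$ on $N$, and $|\Delta f(e)|\le w_U^{\eta,K}(e)\le K|e|$ for all pairs $e$. It follows that $|f-d(z,\cdot)|\le r/2$ on $B(z,10r)$. Let $\psi=\min\{1,(5/2-f/r)^+\}$ on $B(z,10r)$, and let $\psi=0$ elsewhere. This is a cut-off for $B(z,r)$. Put $S=U\cap B(z,10r)$.

Suppose that $\Delta\psi(e)\ne0$, so that one endpoint of $e$ lies in $B(z,3r)$. If the other lies in $B(z,10r)$, then $|\Delta\psi(e)|\le w_U^{\eta,K}(e)/r$. If not, then $|\Delta\psi(e)|\le1\le|e|/r$. Hence $\psi$ is $(K/r)$-Lipschitz. If, moreover, $e$ is remote from $S$, then $|e|\le r$. So $e$ lies in $B(z,4r)$, where the distances to $S$ and $U$ agree. Thus $e$ is remote from $U$, and $|\Delta\psi(e)|\le\eta|e|/r$.
\end{proof}

\begin{theorem}\label{thm:lift}
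Let $M$ be a finite metric space with doubling constant $D$. If $P_n(2\tau)=\varnothing$, then $\lambda(M)$ is bounded by a constant that depends only on $D$, $\tau$, and $n$.
\end{theorem}

\begin{proof}
By extension, it suffices to lift a $1$-Lipschitz map $h\colon M\to W$. We construct sets $\Sigma_0\subset\Sigma_1\subset\cdots$ and maps $H_m\colon M\to Z$ such that $H_m$ satisfies \eqref{eq:inv} with $A=\Sigma_m$. The constant $\alpha\ge1$, chosen below, will not depend on $m$. Let $\Sigma_0=\{0\}$ and let $H_0$ be a constant map with $qH_0=h(0)$.

Given $\Sigma_m\ne M$ and $H_m$, take a Whitney family for $\Sigma_m$. Let $S_i$ and $\psi_i$ be given by Lemma~\ref{lem:cutoff} for $B(z_i,r_i)$, and put $\Sigma_{m+1}=\Sigma_m\cup\bigcup_iS_i$. By (W3) and Lemma~\ref{lem:union}, there is $\mu=C_\eta$ such that $\lambda(\Sigma_{m+1}\cap B(z_i,4r_i))\le\mu$ for all $i$. Let $H_{m+1}$ be the map given by Lemma~\ref{lem:patch} with $A=\Sigma_m$ and $S=\Sigma_{m+1}$. By (W1) and (W2),
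\begin{equation}\label{eq:decay}
d(x,\Sigma_{m+1})\le2r(x)\le d(x,\Sigma_m)/2\qquad\text{for all $x\in M$.}
\end{equation}

Let $e$ be remote from $\Sigma_{m+1}$. Then $|e|\le r(e^-)$ by \eqref{eq:decay}, and $e$ is remote from every $S_i$. So parts (b) and (c) of Lemma~\ref{lem:patch} give
\begin{align*}
\|h(x)-qH_{m+1}(x)\|&\le C_2\mu\,d(x,\Sigma_{m+1}),\\
\|\Delta H_{m+1}(e)\|&\le\big(C_2\mu+C_2\eta(\alpha+\mu)\big)|e|,
\end{align*}
where $C_2\ge1$ \emph{does not depend on $\eta$}. We now choose $\eta=1/(2C_2)$ and $\alpha=(2C_2+1)\mu$. Then $H_{m+1}$ satisfies \eqref{eq:inv} with $A=\Sigma_{m+1}$, as required. From here on, $\alpha$ and $\mu$ are absorbed into $C$.

Since $M$ is finite, \eqref{eq:decay} shows that $\Sigma_m=M$ for some $m$. The last map $H$ of the construction is a lift of $h$. By Lemma~\ref{lem:patch}(a) and \eqref{eq:decay},
\begin{equation}\label{eq:tail}
\|H(x)-H_m(x)\|\le C\,d(x,\Sigma_m)\qquad\text{for all $x$ and $m$.}
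\end{equation}
Given a pair $e$, let $m$ be the first index such that $e$ is not remote from $\Sigma_m$. Then $d(e^\pm,\Sigma_m)\le C|e|$. If $m=0$, then $\Delta H_m(e)=0$. If $m\ge1$, then $\|\Delta H_{m-1}(e)\|\le\alpha|e|$, so $\|\Delta H_m(e)\|\le C|e|$ by Lemma~\ref{lem:patch}(d). In both cases, \eqref{eq:tail} gives $\|\Delta H(e)\|\le C|e|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(ii). Choose $n\in\N$ and $\tau\in(0,1/4)$ with $P_n(2\tau)=\varnothing$. Theorem~\ref{thm:lift} applies, with one constant $C$, to every finite $N\subset M$ containing $0$. Hence $\delta\colon N\to\F(N)$ has a $C$-Lipschitz lift $H_N\colon N\to\ell_1(\widetilde N)\subset\ell_1(\Mt)$. After subtracting a constant, $H_N(0)=0$. Take an ultrafilter on these sets $N$ that refines the order filter, and define
\[
(Qg)(x)=\lim_N\langle g,H_N(x)\rangle,\qquad g\in\ell_\infty(\Mt),\ x\in M.
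\]
Then $Q\colon\ell_\infty(\Mt)\to\Lip_0(M)$ is linear and $\|Q\|\le C$. Since $\langle\Phi f,H_N(x)\rangle=f(x)$ for $x\in N$, the operator $Q\Phi$ is the identity. So $\Phi Q$ is a projection onto the range of $\Phi$.

(ii)$\Rightarrow$(iii). Take the adjoint of a bounded left inverse of $\Phi$.

(ii)$\Rightarrow$(iv). The space $\Lip_0(M)$ is injective. As $M$ is separable, $\Lip_0(M)$ embeds into $\ell_\infty$ and is therefore complemented there. Infinite-dimensional complemented subspaces of $\ell_\infty$ are isomorphic to $\ell_\infty$ \cite{Lin}.

(iii)$\Rightarrow$(v). The right inverse embeds $\F(M)$ into the abstract $L_1$-space $ba(\Mt)$. A separable subspace of such a space embeds into $L_1[0,1]$.

(iv)$\Rightarrow$(vi) and (v)$\Rightarrow$(vi). In both cases, $\Lip_0(M)$ is a quotient of an $L_\infty$-space.

(vi)$\Rightarrow$(vii) is clear, and (vii)$\Rightarrow$(i) is Proposition~\ref{prop:null}.
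\end{proof}

\section{Examples}

\begin{example}\label{ex:grid}
The grid $\mathbb{Z}^2$ has the SP for the Euclidean metric, and hence so does $\R^2$.
\end{example}

\begin{proof}
Fix $\tau$. We show that, for every $n$, all horizontal pairs of length at least some $l_n\in\N$ belong to $P_n(\tau)$. Take $l_0=1$. Given $l_n$, choose an integer $h\ge4l_n/\tau$ and an integer $l_{n+1}\ge2h/\tau$. Let $e$ be a horizontal pair with $|e|\ge l_{n+1}$. Let $\gamma_0$ run along $e$ in steps with lengths in $[l_n,2l_n]$. Let $\gamma_1$ go up by $h$, follow the translate of $\gamma_0$, and come down again. Marking all horizontal steps gives a $\tau$-splitting, so $e\in P_{n+1}(\tau)$.
\end{proof}

The grid is an instance of a more general phenomenon. A \emph{curve fragment} is a bi-Lipschitz image of a compact subset of $\R$ of positive Lebesgue measure.

\begin{proposition}\label{prop:fragments}
A separable metric space that contains uncountably many pairwise disjoint curve fragments has the SP.
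\end{proposition}

\begin{proof}
Fix $\tau$ and let $\varepsilon=\tau/10$. By Kirchheim's theorem \cite[Lemma~4]{Kir}, every curve fragment contains the image of a map $\varphi\colon K_\varphi\to M$, where $K_\varphi\subset\R$ is compact and of positive measure, such that
\[
|s-t|\le d(\varphi(s),\varphi(t))\le(1+\varepsilon)|s-t|\qquad\text{for all $s,t\in K_\varphi$.}
\]
Choose one such map for each fragment. Define the distance between $\varphi$ and $\varphi'$ as the Hausdorff distance between their graphs plus the measure of $K_\varphi\triangle K_{\varphi'}$. This metric is separable. After discarding countably many maps, we may assume that the family has no isolated points.

Call an interval $[s,t]$ \emph{full} for $\varphi$ if $s,t\in K_\varphi$ and $K_\varphi\cap[s,t]$ has measure greater than $(1-\varepsilon)(t-s)$. Full intervals exist by Lebesgue's density theorem. We show by induction on $n$ that $e=(\varphi(s),\varphi(t))$ belongs to $P_n(\tau)$ whenever $[s,t]$ is full for $\varphi$.

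Assume this for $n$. Choose $\varphi'\ne\varphi$ so close to $\varphi$ that some interval $[s',t']$ is full for $\varphi'$ and the four numbers
\[
|s-s'|,\quad|t-t'|,\quad d(\varphi(s),\varphi'(s')),\quad d(\varphi(t),\varphi'(t'))
\]
are less than $\varepsilon(t-s)$. The images of $\varphi$ and $\varphi'$ are at a distance $g>0$ from each other. By the density theorem and Vitali's covering theorem, $[s,t]$ contains finitely many disjoint intervals that are full for $\varphi$, are shorter than $\tau g/4$, and have total length greater than $(1-\varepsilon)(t-s)$. The images of their endpoints and of $s,t$ form a chain $\gamma_0$ for $e$. We mark the steps that correspond to these intervals. Do the same for $\varphi'$ on $[s',t']$, and add $e^-$ and $e^+$ at the ends to get $\gamma_1$. This is a $\tau$-splitting of $e$, and its marked steps lie in $P_n(\tau)$.
\end{proof}

By McShane's extension theorem, $\Lip_0(N)$ is isomorphic to a quotient of $\Lip_0(M)$ whenever $N$ embeds bi-Lipschitzly into $M$. Hence Theorem~\ref{thm:A} and Proposition~\ref{prop:fragments} give the following result. Its third case strengthens the non-embeddability into $L_1$ obtained in \cite{KK}.

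\begin{corollary}
The space $\Lip_0(M)$ has $c_0$ as a quotient if $M$ contains a bi-Lipschitz copy of $\mathbb{Z}^2$ or of one of the following spaces:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a subset of $\R^N$ of positive measure, where $N\ge2$;
\item a Carnot group other than $\R$;
\item the product of a closed subset of $\R$ of positive measure with an uncountable separable metric space.
\end{enumerate}
In particular, for a Banach space $X$, the space $\Lip_0(X)$ is Grothendieck if and only if $\dim X\le1$.
\end{corollary}

In (a), the fragments come from Fubini's theorem. In (b), they come from the left cosets of a horizontal line.

We turn to the other side of the dichotomy. A metric space $M$ is \emph{Ahlfors $1$-regular} if there are a Borel measure $\mu$ and a constant $K$ such that $r/K\le\mu(B(x,r))\le Kr$ for all $x\in M$ and $0<r\le\operatorname{diam}M$. Such spaces are doubling.

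\begin{example}
If $N$ is an infinite subset of an Ahlfors $1$-regular space $M$, then $\Lip_0(N)$ is isomorphic to $\ell_\infty$ and $\F(N)$ embeds into $L_1[0,1]$.
\end{example}

\begin{proof}
By Theorem~\ref{thm:B}, it suffices to show that $M$ lacks the SP. Let $\sigma=1/100$. We claim that
\[
\mu(R(e))\ge\Big(\frac32\Big)^{n-1}\frac{|e|}{6K}\qquad\text{for all $n\ge1$ and $e\in P_n(\sigma^2)$.}
\]
For $n=1$, this follows from parts (b) and (d) of Lemma~\ref{lem:regular}. For the inductive step, the same lemma and \eqref{eq:balls} show that $R(e)$ contains the pairwise disjoint sets $R(a)$, $a\in A_0\cup A_1$, and that $\ell(A_0\cup A_1)\ge3|e|/2$. Since $\mu(R(e))\le K|e|$, the set $P_n(\sigma^2)$ is empty for large $n$.
\end{proof}

\begin{remark}
The doubling assumption cannot be dropped from Theorem~\ref{thm:B}. Let $M$ be $c_0$ with the metric $\|x-y\|^{1/2}$. If a pair $e$ had a $\tau$-splitting, then \eqref{eq:small} would give
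\[
|e|^2\le\sum_{a\in\gamma_0}|a|^2\le2\tau(1+\tau)|e|^2,
\]
which is false for $\tau\le1/4$. So $M$ lacks the SP. However, $\F(M)$ does not embed into $L_1$, because $L_1$ embeds uniformly into a Hilbert space and $c_0$ does not (see \cite[Chapter~8]{BL}).
\end{remark}

\end{document}
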